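\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z} \def\Q{\mathbb Q} \def\C{\mathbb C}
\def\F{\mathbb F} \def\PP{\mathbb P}
\def\La{\Lambda} \def\Om{\Omega} \def\ka{\kappa}
\def\ord{\mathop\mathrm{ord}\nolimits}
\def\len{\mathop\mathrm{length}\nolimits}
\def\exc{\mathop\mathrm{exc}\nolimits}
\def\odd{\mathop\mathrm{odd}\nolimits}
\def\cris{_{\mathrm{cris}}}
\def\pr#1{\langle #1\rangle}

\begin{document}

\title[Cartan determinants and Hodge index]{Cartan determinants and Hodge index\\ in positive characteristic}
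\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sign of the Euler form of a smooth projective variety in characteristic $p$, assuming neither the Hodge standard conjecture nor a lifting to characteristic zero. We show that the Tate conjecture for a variety over $\bar\F_p$ implies that its Cartan determinant is positive, which answers a question of Liu, Shen and Zhang for such varieties. If $p$ is odd and the middle cohomology is algebraic, we prove that the signature predicted by the Hodge standard conjecture is correct modulo $8$.
\end{abstract}

\keywords{Cartan determinant, Euler form, standard conjectures, crystalline cohomology}
\subjclass[2020]{14C25, 14F08, 14F30}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective variety of even dimension $d=2m$ over an algebraically closed field $k$ of characteristic $p>0$. The determinant $c(X)$ of the Euler form on its numerical Grothendieck group is called the \emph{Cartan determinant} of $X$. We write $N^i$ for the $\Q$-space of cycles of codimension $i$ modulo numerical equivalence, $r_i$ for its dimension and $b_n$ for the Betti numbers of $X$. We prove the following results for every $p$.
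\begin{enumerate}
\item If $k=\bar\F_p$ and $X$ satisfies the Tate conjecture, then $c(X)>0$. Moreover, the class of $c(X)$ modulo squares is given by the zeta function, see Theorem~\ref{sign}.
\item If $k$ is arbitrary and $r_i=b_{2i}$ for all $i$, then $c(X)$ is a perfect square. In particular, the endomorphism algebra of a tilting complex on $X$ has Cartan determinant $1$, see Corollary~\ref{tilt}.
\end{enumerate}
For odd $p$ one can say more about the signature $\sigma(X)$ of the intersection form on $N^m$. Set
\[
 \tau(X)=\sum_{i=0}^m(-1)^i(b_{2i}-b_{2i-2}).
\]
If all even cohomology is algebraic, the Hodge standard conjecture \citep{gro} predicts that $\sigma(X)=\tau(X)$.
\begin{enumerate}
\item For every $X$ the $2$-adic and the crystalline cup products satisfy a reciprocity law which determines $\tau(X)$ modulo $8$, see Theorem~\ref{rec}.
\item If $r_m=b_d$, then $\sigma(X)\equiv\tau(X)\pmod 8$, see Theorem~\ref{index}.
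\item On a fourfold with algebraic even cohomology the number of negative squares of the primitive intersection form is divisible by $4$. So the Hodge standard conjecture holds for it if $b_4-b_2\le3$, see Corollary~\ref{four}.
\end{enumerate}
We impose no conditions on torsion in cohomology or on the Hodge--de Rham spectral sequence.

The question about the sign of $c(X)$ comes from representation theory. The Cartan matrix of a finite dimensional algebra of finite global dimension has determinant $\pm1$ \citep{eil}, and the \emph{Cartan determinant conjecture} asserts that it equals $1$. This is known in global dimension two \citep{zac}, for positively graded algebras \citep{wil} and for representation-finite algebras \citep{eno,cg}. \citet[Question~1.4]{lsz} asked whether the Euler form of a smooth proper DG category always has positive determinant. They proved this for varieties of odd dimension, and for varieties of even dimension which satisfy the Hodge standard conjecture.

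In positive characteristic the latter conjecture is known in few cases, among them surfaces, abelian fourfolds \citep{anc} and squares of K3 surfaces \citep{iik}. The idea of recovering the signature from the finite places by a product formula is due to \citet{anc}. The work closest to ours is \citep{am}, where the discriminant and the Hilbert symbol of the intersection form are computed for varieties with a CM lifting. There the form is compared with the Betti cohomology of the lifting. We compute the local invariants on $X$ itself, using a Lefschetz pencil, the Wu formula and the Nygaard filtration.

Our results are partial. We do not prove the Hodge standard conjecture in general, and we answer the question of Liu, Shen and Zhang only under the above hypotheses on algebraic cycles.

Section~\ref{s2} collects the facts on quadratic forms which we need. In Section~\ref{s3} we compute the discriminant of the $\ell$-adic cup product, and in Section~\ref{s4} we apply it to Cartan determinants. Section~\ref{s5} contains the reciprocity law. In Section~\ref{s6} we deduce from it the results on signatures.

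\section{Quadratic forms}\label{s2}

A \emph{quadratic space} is a finite dimensional vector space over a field of characteristic $0$ with a non-degenerate symmetric form $\pr{\ ,\ }$. Its determinant is considered modulo squares. The facts of this section are standard. We include proofs where we need a particular formulation.

\begin{lemma}\label{isom}
Let $g$ be an isometry of a quadratic space $V$ and $P$ be its characteristic polynomial. If $P(1)P(-1)\ne0$, then $\dim V$ is even and $\det V=P(1)P(-1)$.
\end{lemma}
\begin{proof}
The eigenvalues of $g$ split into pairs $\lambda\ne\lambda^{-1}$, so $\dim V$ is even and $\det g=1$. Hence $\det(g-g^{-1})=P(1)P(-1)$. The form $\pr{(g-g^{-1})x,y}$ is alternating and non-degenerate, so its determinant is a square.
\end{proof}

Let $\ell$ be an odd prime and $V$ be a quadratic space over $\Q_\ell$. Diagonalize it with entries $\ell^{a_i}u_i$, where $a_i\in\{0,1\}$ and $u_i$ are units. Its \emph{excess} is
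\[
 \exc_\ell V=\sum_i(\ell^{a_i}-1)+4\,\#\{\,i\mid a_i=1,\ u_i\text{ is not a square}\,\}\in\Z/8.
\]
It does not depend on the diagonalization and vanishes if $V$ contains a unimodular lattice. The corresponding invariant of a space over $\Q_2$ is its \emph{oddity} $\odd V\in\Z/8$. An element $v$ of a lattice is \emph{characteristic} if $\pr{x,x}\equiv\pr{v,x}\pmod2$ for all $x$.

\begin{proposition}{\rm\citep[Ch.~15]{cs}}\label{odd}
\begin{enumerate}
\item If $V$ is a quadratic space over $\Q$ of signature $\sigma$, then
\[
 \sigma\equiv\odd(V\otimes\Q_2)-\sum_{\ell>2}\exc_\ell(V\otimes\Q_\ell)\pmod8.
\]
\item If $v$ is a characteristic element of a unimodular $\Z_2$-lattice $\La$, then $\odd(\La\otimes\Q_2)\equiv\pr{v,v}\pmod 8$.
\end{enumerate}
\end{proposition}

Now let $p$ be odd, $W$ be the ring of Witt vectors of $k$ and $L=W[1/p]$. For two $W$-lattices in the same $L$-space we set
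\[
 [\La:\La']=\len\La/(\La\cap\La')-\len\La'/(\La\cap\La').
\]
For two self-dual lattices in a quadratic $L$-space we set
\[
 \rho(\La,\La')=\len\La/(\La\cap\La')\in\Z/2.
\]

\begin{lemma}\label{dist}
Let $\La,\La',\La''$ be self-dual lattices in a quadratic $L$-space $V$.
\begin{enumerate}
\item $\rho(\La,\La'')=\rho(\La,\La')+\rho(\La',\La'')$.
\item Let $B\subset V$ be a totally isotropic subspace and $\La_B$ be the image of $\La\cap B^\perp$ in $B^\perp/B$. Then $\La_B$ is self-dual and
\[
 \rho(\La,\La')\equiv\rho(\La_B,\La'_B)+[\La\cap B:\La'\cap B]\pmod2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
All units of $W$ are squares. Hence all self-dual lattices in $V$ are isometric, and the spinor norm is a homomorphism $\theta:\mathrm O(V)\to L^\times/L^{\times2}=\Z/2$. It vanishes on $\mathrm O(\La)$, which is generated by reflections in vectors of unit norm.

By the Cartan decomposition, $\La$ has a basis consisting of hyperbolic pairs $e_i,f_i$ and at most one more vector, such that replacing $e_i,f_i$ by $p^{a_i}e_i,\,p^{-a_i}f_i$ gives a basis of $\La'$. This diagonal isometry has spinor norm $\sum a_i\equiv\rho(\La,\La')$. Therefore $\rho(\La,g\La)=\theta(g)$ for all $g\in\mathrm O(V)$, which gives (1).

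The sublattice $\La\cap B$ is primitive and isotropic. So $\La$ is the orthogonal sum of the hyperbolic lattice on $\La\cap B$ and a self-dual lattice which maps isomorphically onto $\La_B$. The same holds for $\La'$. Hence there is an isometry $g$ with $gB=B$ and $g\La=\La'$. Let $\bar g$ be the induced isometry of $B^\perp/B$. Unipotent elements have trivial spinor norm, so $\theta(g)=\theta(\bar g)+\ord_p\det(g|_B)$. This is (2).
\end{proof}

\begin{lemma}\label{excess}
Let $V$ be a quadratic space over $\Q_p$ and $\Phi$ be the automorphism of $V\otimes L$ induced by the Frobenius of $L$. If $\La\subset V\otimes L$ is a self-dual lattice, then $\exc_pV=4\rho(\La,\Phi\La)$.
\end{lemma}
\begin{proof}
Since $\Phi$ preserves $\rho$, Lemma~\ref{dist}\,(1) shows that $\rho(\La,\Phi\La)$ is the same for all self-dual lattices.

Write $V=V_0\perp pV_1$, where $V_0,V_1$ are diagonal with unit entries. As $\La$ exists, $\dim V_1$ is even. A multiple of a hyperbolic plane is hyperbolic, so we can move all hyperbolic planes from $V_1$ to $V_0$. Then either $V_1=0$, or $V_1$ has diagonal entries $1,-u$ with $u$ a non-square. In the first case the excess is $0$ and there is a $\Phi$-stable self-dual lattice.

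In the second case the excess is $4$. Indeed, it equals $2(p-1)+4$ if $p\equiv1\pmod4$ and $2(p-1)$ if $p\equiv3\pmod4$. Let $x,y$ be the diagonal basis of $pV_1$. The vectors $e=y+\sqrt u\,x$ and $f=y-\sqrt u\,x$ are isotropic and are interchanged by $\Phi$, and $\pr{e,f}=-2up$. Together with the diagonal basis of $V_0$, the vectors $p^{-1}e,\,f$ span a self-dual lattice $\La_0$ with $\rho(\La_0,\Phi\La_0)=1$.
\end{proof}

\section{Discriminants}\label{s3}

In this section $p$ is arbitrary. We fix a prime $\ell\ne p$ and an isomorphism $\Z_\ell(1)\simeq\Z_\ell$. We write $H^n(X)$ for $H^n(X,\Q_\ell)$ and $e(X)$ for the Euler characteristic. Set
\[
 \nu(X)=b_0+b_2+\dots+b_{d-2}.
\]

\begin{theorem}\label{disc}
The form $(-1)^m\int_Xxy$ on $H^d(X)$ has determinant $(-1)^{\nu(X)}$.
\end{theorem}

For a liftable variety this follows from the Hodge index theorem. Formulas of this type go back to \citet{ogus}, who considered crystalline discriminants. We claim no priority for it, but give a proof which works for all $p$ and $\ell$. It rests on the following lemma.

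\begin{lemma}\label{par}
Let $j:U\to\PP^1_\C$ be the complement of $r$ points. Let $\gamma_1,\dots,\gamma_r$ be the standard generators of $\pi_1(U)$, with $\gamma_1\cdots\gamma_r=1$. Let $E$ be a local system of symplectic $\Q_\ell$-spaces on $U$ such that
\[
 \gamma_ix=x+c\pr{x,\delta_i}\delta_i,
\]
where $c\ne0$ and the non-zero vectors $\delta_i$ span the fibre $E$. Then $H^1(\PP^1,j_*E)$ has dimension $r-2\dim E$. If $r$ is even, the determinant of the cup product on it is a square.
\end{lemma}
\begin{proof}
This space consists of the classes of cocycles $\varphi$ of $\pi_1(U)$ such that $\varphi(\gamma_i)=(\gamma_i-1)u_i$ for some $u_i\in E$. Thus $\varphi(\gamma_i)=a_i\delta_i$ with $a_i=c\pr{u_i,\delta_i}$.

Set $w_i=\gamma_1\cdots\gamma_{i-1}$ and $\varepsilon_i=w_i\delta_i$, and define $\partial:\Q_\ell^r\to E$ by $\partial a=\sum a_i\varepsilon_i$. The cocycles form the subspace $Z=\ker\partial$. The map $\partial$ is surjective, since $\varepsilon_i-\delta_i$ is a combination of $\delta_1,\dots,\delta_{i-1}$. As $E$ has no invariants, the coboundaries form a subspace $B\subset Z$ isomorphic to $E$. This gives the dimension.

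Up to sign, the cup product of $\varphi$ and $\psi$ is
\[
 \sum_i\pr{\varphi(w_i),w_i\psi(\gamma_i)}-\sum_i\pr{u_i,\psi(\gamma_i)}.
\]
This is the evaluation on the relative fundamental cycle $\sum_i[w_i|\gamma_i]$, cf.\ \citep{dw}. So the cup product on $Z/B$ is induced by the bilinear form
\[
 G(a,b)=\sum_{h<i}a_hb_i\pr{\varepsilon_h,\varepsilon_i}-c^{-1}\sum_ia_ib_i
\]
on $\Q_\ell^r$. Its matrix is triangular, whence $\det G=(-c)^{-r}$.

We have $G(a,b)-G(b,a)=\pr{\partial a,\partial b}$, which vanishes for $a\in Z$. Choose a basis adapted to the flag $B\subset Z\subset\Q_\ell^r$. In it $G$ has the matrix
\[
 \begin{pmatrix}0&0&M\\0&G'&*\\M^{\mathsf T}&*&*\end{pmatrix},
\]
where $G'$ is the matrix of the form on $Z/B$ and $M$ is a square matrix of even size $\dim E$. Therefore $\det G=(\det M)^2\det G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
Let $D(X)\in\Q_\ell^\times/\Q_\ell^{\times2}$ be the determinant in question multiplied by $(-1)^{\nu(X)}$. It is multiplicative for disjoint unions. We prove that $D(X)=1$ by induction on $m$, the case $m=0$ being trivial.

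Blowing up a point adds $m-1$ to $\nu$ and adds an orthogonal line of determinant $(-1)^{m-1}$ to the form. So it preserves $D$. It also adds the odd number $d-1$ to $e(X)$. Hence we can suppose that $e(X)$ is even.

Take an ample divisor $A$ and a Lefschetz pencil in $|2aA|$ with $a\gg0$. Let $Z$ be its base locus, $\tilde X$ be the blow-up along $Z$, $f:\tilde X\to\PP^1$ be the fibration and $Y$ be a smooth fibre. We have $H^i(\tilde X)=H^i(X)\oplus H^{i-2}(Z)$. In degree $d$ this sum is orthogonal, and the cup product on the second summand is the negative of that of $Z$. Therefore $D(\tilde X)=D(X)D(Z)=D(X)$. The class of $Z$ is divisible by $4$, and its Chern classes are restricted from $X$. Hence $e(Z)$ is even, and so is $e(\tilde X)$.

Set $n=d-1$, and let $j:U\to\PP^1$ be the complement of the $r$ critical values. We use the following facts, valid in every characteristic because $n$ is odd; see \citep[Exp.~XVII, XVIII]{sga7}, \citep[\S\S\,4,\,5]{w1} and \citep[4.3]{w2}.
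\begin{enumerate}
\item $H^n(Y)=H^n(X)\oplus E$, where $E$ is spanned by the vanishing cycles and is symplectic. The vanishing cycles are conjugate up to sign.
\item The monodromy is tame and is given by the Picard--Lefschetz formula.
\item If $E\ne0$, then $R^if_*\Q_\ell$ is constant for $i\ne n$, and $R^nf_*\Q_\ell$ is the sum of $j_*E$ and a constant sheaf.
\item The Leray spectral sequence of $f$ degenerates.
\end{enumerate}
Here $E\ne0$, since $|e(Y)|\to\infty$ as $a\to\infty$, while $b_i(Y)$ does not depend on $a$ for $i\ne n$.

For $2i<d$ we get $b_{2i}(\tilde X)=b_{2i}(Y)+b_{2i-2}(Y)$. So $\nu(\tilde X)\equiv b_{d-2}(Y)\pmod2$. The Leray filtration of $H^d(\tilde X)$ is multiplicative and has the factors
\[
 H^{d-2}(Y),\quad H^1(\PP^1,j_*E),\quad H^d(Y).
\]
The first one is a totally isotropic subspace, dual to the last one. These two contribute $(-1)^{b_{d-2}(Y)}$ to the determinant. The middle factor has even dimension, because $b_d(\tilde X)\equiv e(\tilde X)\pmod2$. Thus $D(\tilde X)$ is the determinant of the cup product on $H^1(\PP^1,j_*E)$.

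This space is the image of $H^1_c(U,E)\to H^1(U,E)$. We can suppose that $k$ is countable. Lift the critical values to $W(k)$ and embed $W(k)$ in $\C$. Being tame, $E$ extends to the lifting of $U$. The groups $H^1_c$ and $H^1$ and their pairing are compatible with specialization \citep[Exp.~XIII]{sga1}. The resulting local system over $\C$ satisfies the conditions of Lemma~\ref{par}, and $r$ is even by the dimension formula. Hence $D(\tilde X)=1$.
\end{proof}

\section{Cartan determinants}\label{s4}

We denote by $\Delta$ the determinant of the form $(-1)^m\int_Xxy$ on $N^m$. The next lemma is contained in \citep{lsz}.

\begin{lemma}\label{hrr}
Modulo squares, $c(X)=(-1)^{r_0+\dots+r_{m-1}}\Delta$.
\end{lemma}
\begin{proof}
By the Riemann--Roch theorem, the Chern character identifies the rational Euler form with the form $\int x^\vee y\,\mathrm{td}(X)$ on $\bigoplus N^i$, where $x^\vee=(-1)^ix$ for $x\in N^i$. Multiplication by $\mathrm{td}(X)$ is unipotent, so omitting it does not change the determinant. The remaining form is symmetric. It is hyperbolic on $N^i\oplus N^{d-i}$ for $i<m$.
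\end{proof}

Suppose that $k=\bar\F_p$. Choose a model of $X$ over $\F_q$ and let $F$ be its Frobenius. We take $\F_q$ so large that all $N^i$ are spanned by cycles defined over it and that no eigenvalue of $q^{-i}F$ on $H^{2i}(X)$ is a root of unity other than $1$. Write
\[
 \det\bigl(t-q^{-i}F\mid H^{2i}(X)\bigr)=(t-1)^{a_i}P_i(t),\qquad P_i(1)\ne0.
\]
By \citep{w1}, the polynomial $P_i$ has rational coefficients and does not depend on $\ell$, and its roots have absolute value $1$. So it has no real roots. We say that $X$ \emph{satisfies the Tate conjecture} if $r_i=a_i$ for all $i\le m$.

\begin{theorem}\label{sign}
\begin{enumerate}
\item If $k=\bar\F_p$ and $X$ satisfies the Tate conjecture, then
\[
 c(X)\in P_m(1)P_m(-1)\,\Q^{\times2}.
\]
In particular, $c(X)>0$.
\item If $k$ is arbitrary and $r_i=b_{2i}$ for all $i\le m$, then $c(X)$ is a perfect square.
\end{enumerate}
\end{theorem}
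\begin{proof}
(1) Choose cycles over $\F_q$ which give a basis of $N^m$. For every $\ell\ne p$ their classes span a non-degenerate subspace of $H^d(X)$ of dimension $a_m$. This subspace is fixed by the isometry $q^{-m}F$. On its orthogonal complement this isometry has the characteristic polynomial $P_m$. By Lemma~\ref{isom} and Theorem~\ref{disc}, the rational number
\[
 (-1)^{\nu(X)}\Delta\,P_m(1)P_m(-1)
\]
is a square in $\Q_\ell$. As this holds for all $\ell\ne p$, it is a square in $\Q$.

Every $P_i$ has even degree, so $r_i\equiv b_{2i}\pmod2$. Hence $(-1)^{\nu(X)}\Delta=c(X)$ modulo squares by Lemma~\ref{hrr}. Finally, the monic polynomial $P_m$ is positive on the real line.

(2) The same argument applies, the orthogonal complement being zero.
\end{proof}

For supersingular K3 surfaces, (2) is the observation of \citet{art} that the exponent of $p$ in the discriminant is even.

\begin{corollary}\label{tilt}
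Suppose that the class of $\mathcal O_{\mathrm{diag}}$ in $K_0(X\times X)\otimes\Q$ is a linear combination of external products. Then $r_i=b_{2i}$ for all $i$ and $c(X)$ is a perfect square. In particular, if $T$ is a tilting complex on $X$, the Cartan determinant of the algebra $\mathrm{End}\,T$ equals $1$.
\end{corollary}
\begin{proof}
The diagonal acts on cohomology as the identity, so every cohomology class is a combination of Chern characters. By Poincar\'e duality, $r_i=b_{2i}$.

A tilting complex gives such a decomposition, through a finite projective resolution of $\mathrm{End}\,T$ as a bimodule. The Cartan matrix of this algebra is the matrix of the Euler form in a basis of $K_0(X)$. Its determinant is $\pm1$ and is a square.
\end{proof}

\section{Reciprocity}\label{s5}

From now on $p$ is odd. In this section we make no assumptions on algebraic cycles.

\begin{definition}
\begin{enumerate}
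\item We denote by $o(X)\in\Z/8$ the oddity of the cup product on $H^d(X,\Q_2(m))$.
\item Let $H^n$ be the quotient of $H^n\cris(X/W)$ by its torsion and $\varphi$ be the Frobenius. Both $H^d$ and $p^{-m}\varphi H^d$ are self-dual lattices in $H^d\otimes L$. We set
\[
 \ka(X)=\rho(H^d,\,p^{-m}\varphi H^d)\in\Z/2.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{rec}
$o(X)+4\ka(X)\equiv\tau(X)\pmod8$.
\end{theorem}

We express both invariants through the numbers $\chi(\Om^i)=\chi(X,\Om^i_X)$, which then cancel.

\subsection{The prime 2}

\begin{proposition}\label{two}
$o(X)\equiv\sum_i\chi(\Om^i)\pmod8$.
\end{proposition}
\begin{proof}
The Wu formula holds in \'etale cohomology modulo $2$, with the total Chern class in place of the Stiefel--Whitney class \citep{ben}, see also \citep{feng}. So there is a polynomial $v\in\Z[c_1,\dots,c_m]$ of weight $m$, the same as for complex manifolds, such that $x^2=v(X)x$ for all $x\in H^d(X,\Z/2)$. Thus $v(X)$ is a characteristic element of the unimodular lattice $H^d(X,\Z_2(m))/\mathrm{torsion}$. By Proposition~\ref{odd}\,(2), $o(X)\equiv\int v(X)^2$.

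By the Riemann--Roch theorem,
\[
 \tfrac18\Bigl(\int v(X)^2-\sum_i\chi(\Om^i)\Bigr)
\]
is a universal rational linear combination of Chern numbers. For a complex projective variety, $\sum_i\chi(\Om^i)$ is the topological signature, so this number is an integer by Proposition~\ref{odd}. The lattice generated by the vectors of Chern numbers of smooth projective varieties of dimension $d$ does not depend on the base field \citep[Theorem~8.2]{mer}. Hence the number is an integer for $X$ too.
\end{proof}

\subsection{The prime $p$}

We use two known properties of crystalline cohomology. First, $H^n$ has rank $b_n$, this number is even for odd $n$, and
\begin{equation}\label{slope}
 \ord_p\det(\varphi\mid H^n)=nb_n/2,
\end{equation}
see \citep{km,suh}.

Second, let $R=W[u,t]/(ut-p)$, graded so that $u$ has weight $1$ and $t$ has weight $-1$. Let $C=\mathrm R\Gamma\cris(X/W)$. Its Nygaard filtration defines a complex of graded $R$-modules $\mathcal G=\bigoplus_{i\in\Z}\mathcal N^iC$, called the \emph{gauge} of $X$. Here $t$ is the canonical map $\mathcal N^{i+1}\to\mathcal N^i$. The gauge has the following properties; see \citep{fj} and \citep[Ch.~3,\,4]{bha}.
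\begin{enumerate}
\item[(a)] $\mathcal G$ is perfect, and is a commutative algebra in the graded derived category of $R$.
\item[(b)] The cohomology algebra of $\mathcal G\otimes^{\mathrm L}_RR/(u,t)$ is the Hodge cohomology of $X$, up to a Frobenius twist of scalars. The space $H^j(X,\Om^i)$ has degree $i+j$ and weight $i$.
\item[(c)] The canonical maps $\mathcal N^iC\to C$ identify every weight component of $\mathcal G[1/t]$ with $C$. The divided Frobenius maps $p^{-i}\varphi:\mathcal N^iC\to C$ identify every weight component of $\mathcal G[1/u]$ with $C$ semilinearly.
\end{enumerate}

\begin{proposition}\label{pp}
\[
 \ka(X)\equiv\sum_{i<m}(m-i)\chi(\Om^i)+\sum_{n<d}\Bigl(m-\frac n2\Bigr)b_n\pmod2.
\]
\end{proposition}
\begin{proof}
The ring $R$ is a graded local domain with maximal graded ideal $(u,t)$. So $\mathcal G$ is represented by a finite complex $Q$ of graded free modules whose differentials vanish modulo $(u,t)$. By (b), $Q^n$ has $h^{i,n-i}$ generators of weight $i$, where $h^{i,j}=\dim H^j(X,\Om^i)$.

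We first make Poincar\'e duality strict on $Q$.\footnote{\,Poincar\'e duality for gauges is known in much greater generality \citep{tang}.} The last term $Q^{2d}$ has one generator, of weight $d$. The differential into it is zero, because $R$ is a domain and $H^{2d}\ne0$. So the multiplication in $\mathcal G$ and the projection onto this term give a morphism of complexes
\[
 Q\otimes_RQ\longrightarrow Q^{2d}[-2d].
\]
It is symmetric up to homotopy. Since $2$ is invertible, we make it symmetric by averaging. Modulo $(u,t)$ it is the pairing of Serre duality. By Nakayama's lemma, all pairings $Q^n\times Q^{2d-n}\to Q^{2d}$ are perfect.

Now take the components of weight $m$:
\[
 V^n=Q^n[1/p]_m,\qquad \La^n=Q^n[1/t]_m,\qquad \La'^n=Q^n[1/u]_m.
\]
Then $\La$ and $\La'$ are complexes of $W$-lattices in the complex of $L$-spaces $V$. A generator $x$ of weight $i$ gives the basis vector $t^{i-m}x$ of $\La^n$ and the basis vector $u^{m-i}x=p^{m-i}t^{i-m}x$ of $\La'^n$. Both $R[1/t]_0$ and $R[1/u]_0$ equal $W$, so $\La^d$ and $\La'^d$ are self-dual in the quadratic space $V^d$. We obtain
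\begin{equation}\label{chain}
 [\La^n:\La'^n]=\sum_i(m-i)h^{i,n-i},\qquad
 \rho(\La^d,\La'^d)\equiv\sum_{i<m}(m-i)h^{i,d-i}.
\end{equation}

By (c), $H^n(V)=H^n\otimes L$, and the images of $H^n(\La)$ and $H^n(\La')$ in it are $H^n$ and $H'^n=p^m\varphi^{-1}H^n$. Moreover, $H^n(\La)$ and $H^n(\La')$ have torsion of the same length. By \eqref{slope},
\begin{equation}\label{coh}
 [H^n:H'^n]=(m-n/2)\,b_n.
\end{equation}

Let $B\subset V^d$ be the space of coboundaries. Then $B^\perp$ is the space of cocycles. The form induced on $B^\perp/B$ is the cup product up to a unit of $W$, and $\rho(H^d,H'^d)=\ka(X)$. Lemma~\ref{dist}\,(2) gives
\begin{equation}\label{red}
 \ka(X)\equiv\rho(\La^d,\La'^d)+[\La^d\cap B:\La'^d\cap B]\pmod2.
\end{equation}

To compute the last index, consider the complex
\[
 \La^0\to\La^1\to\dots\to\La^{d-1}\to\La^d\cap B
\]
and its analogue for $\La'$. Its cohomology is $H^n(\La)$ in degrees $n<d$ and the torsion of $H^d(\La)$ in degree $d$. The determinant of a complex is that of its cohomology. When we compare the two complexes, the torsion cancels, and we get
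\[
 [\La^d\cap B:\La'^d\cap B]+\sum_{n<d}(-1)^n[\La^n:\La'^n]=\sum_{n<d}(-1)^n[H^n:H'^n].
\]
Together with \eqref{chain}, \eqref{coh} and \eqref{red} this gives, modulo $2$,
\[
 \ka(X)\equiv\sum_{i<m}(m-i)h^{i,d-i}+\sum_{i+j<d}(m-i)h^{i,j}+\sum_{n<d}(m-n/2)\,b_n.
\]
By Serre duality, the terms of the second sum with $i>m$ can be replaced by the terms with $i<m$ and $i+j>d$. Then the first two sums add up to $\sum_{i<m}(m-i)\sum_jh^{i,j}$. It remains to note that $\sum_jh^{i,j}\equiv\chi(\Om^i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec}]
All congruences are modulo $8$. Set $\chi_i=(-1)^i\chi(\Om^i)$. Then $\chi_i=\chi_{d-i}$ and $\sum_i\chi_i=e(X)$. By Proposition~\ref{two},
\[
 (-1)^mo(X)\equiv\sum_i(-1)^{m-i}\chi_i
 =e(X)-4\!\!\sum_{\substack{i<m\\ m-i\text{ odd}}}\!\!\chi_i
 \equiv e(X)+4\sum_{i<m}(m-i)\chi(\Om^i).
\]
Now use Proposition~\ref{pp} and the equality $e(X)=b_d+2\sum_{n<d}(-1)^nb_n$. We obtain
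\[
 (-1)^m\bigl(o(X)+4\ka(X)\bigr)\equiv b_d+\sum_{n<d}2\bigl((-1)^n+d-n\bigr)b_n.
\]
If $n$ is odd, both $d-n-1$ and $b_n$ are even, so the corresponding term vanishes. If $n=2i$, its coefficient is $2+4(m-i)\equiv2(-1)^{m-i}$. Hence the right hand side is congruent to
\[
 b_d+2\sum_{i<m}(-1)^{m-i}b_{2i}=(-1)^m\tau(X).\qedhere
\]
\end{proof}

\section{Hodge index}\label{s6}

We still suppose that $p$ is odd.

\begin{theorem}\label{index}
If $r_m=b_d$, then $\sigma(X)\equiv\tau(X)\pmod8$.
\end{theorem}
\begin{proof}
Choose cycles which give a basis of $N^m$. Their intersection matrix is invertible and has size $b_d$. So their classes form a basis of the middle cohomology, both $\ell$-adic and crystalline. This gives isometries
\[
 N^m\otimes\Q_\ell\simeq H^d(X,\Q_\ell(m))\quad(\ell\ne p),\qquad N^m\otimes L\simeq H^d\otimes L.
\]
By Poincar\'e duality, $H^d(X,\Q_\ell(m))$ contains a unimodular lattice. So the excess of $N^m$ at every odd prime $\ell\ne p$ is zero. Its oddity is $o(X)$.

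The map $p^{-m}\varphi$ is semilinear and fixes the classes of cycles. Hence it corresponds to the map $\Phi$ of Lemma~\ref{excess}, and the excess at $p$ is $4\ka(X)$. Now the claim follows from Proposition~\ref{odd}\,(1) and Theorem~\ref{rec}.
\end{proof}

\begin{example}
For a K3 surface, $\sum_i\chi(\Om^i)=-16$, $\ka(X)=1$ and $\tau(X)=-20$. If its Picard number is $22$, its signature is indeed $-20$. Thus the crystalline term cannot be omitted, even for liftable varieties.
\end{example}

Suppose that $r_i=b_{2i}$ for all $i$. Then cycles span all even cohomology, so homological and numerical equivalence coincide. Fix an ample class $A$. By the hard Lefschetz theorem, $N^m$ is the orthogonal sum of the spaces $A^{m-i}N^i_{\mathrm{pr}}$, $0\le i\le m$, where $N^i_{\mathrm{pr}}$ is the primitive part of $N^i$. Let $s_i$ be the number of negative squares of the form $(-1)^i\int A^{d-2i}xy$ on $N^i_{\mathrm{pr}}$. The Hodge standard conjecture asserts that all $s_i$ are zero. The Hodge index theorem for surfaces gives $s_0=s_1=0$.

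\begin{corollary}\label{four}
Suppose that $r_i=b_{2i}$ for all $i$.
\begin{enumerate}
\item $\sum_{i=2}^m(-1)^is_i\equiv0\pmod4$.
\item Let $d=4$. If the intersection form is positive definite on a subspace of $N^2_{\mathrm{pr}}$ of codimension at most $3$, then $X$ satisfies the Hodge standard conjecture. In particular, this is so if $b_4-b_2\le3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\dim N^i_{\mathrm{pr}}=b_{2i}-b_{2i-2}$, we have $\sigma(X)=\tau(X)-2\sum_i(-1)^is_i$. So (1) follows from Theorem~\ref{index}. In case (2), the number $s_2$ is divisible by $4$ and is at most $3$.
\end{proof}

For instance, let $X$ be a fourfold with a full exceptional collection of length $n$. Its diagonal decomposes as in Corollary~\ref{tilt}, and $n=2+2b_2+b_4$. So $X$ satisfies the Hodge standard conjecture if $n\le3b_2+5$.

\begin{remark}
Our proof of Theorem~\ref{index} does not extend to all varieties satisfying the Tate conjecture. Lemma~\ref{isom} computes the determinant of the transcendental part of the cohomology, but not its excess or oddity.
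\end{remark}

\end{document}
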